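\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{lct}{Local Characterization Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\p}{\bm p}
\newcommand{\h}{\bm h}
\newcommand{\x}{\bm x}
\newcommand{\y}{\bm y}
\newcommand{\z}{\bm z}
\DeclareMathOperator*{\maj}{\mathsf{maj}}

\title{Low Degree Testing over the Reals via Homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arora, Bhattacharyya, Fleming, Kelman, and Yoshida proved that the degree of a function $f\colon\R^n\to\R$ can be tested with one-sided error and a number of queries independent of $n$, even when distance is measured by an unknown distribution. We give a short, elementary, and self-contained proof of their theorem.

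Our tester passes to the homogenization $F$ of $f$ and checks a single identity: that the $d$-th finite difference of $F$ with step $\h$ equals $d!\,F(\h)$. The analysis needs no Gaussians, no induction on the dimension, and no extrapolation. It also lowers the best known query complexity from $O(d^5+d^2/\eps)$ to $O(d^3+d/\eps)$.
\end{abstract}

\section{Introduction}

A self-tester, in the sense of Blum, Luby, and Rubinfeld~\cite{BLR93}, checks a program by comparing its outputs on a few related random inputs. For low-degree polynomials over a large finite field, the analysis of such a tester is short~\cite{RS96}, because every translate and every nonzero multiple of a uniformly random point is again uniformly random. No distribution on $\R^n$ has this invariance, and the existing analysis over the reals is much longer. In this work we show that most of the extra effort can be avoided.

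We use the \emph{distribution-free} model~\cite{HK07,FY20}. An algorithm may query $f\colon\R^n\to\R$ at any point and may draw samples from an unknown distribution $\cD$ on $\R^n$. We call $f$ \emph{$\eps$-far} from degree $d$ over $\cD$ if
\[
\Pr_{\p\sim\cD}[f(\p)\neq Q(\p)]>\eps
\]
for every polynomial $Q$ of total degree at most $d$. A \emph{one-sided error tester} always accepts polynomials of degree at most $d$, and rejects every $\eps$-far function with probability at least $2/3$.\footnote{As in~\cite{ABFKY23}, we take for granted that the probabilities under discussion exist, as they do for every Borel function $f$. The papers~\cite{FY20,AKM25} write measurability into the definition.}

\subsection{Our Contributions}

We give a new proof of the main theorem of Arora, Bhattacharyya, Fleming, Kelman, and Yoshida~\cite[Theorem~1.1]{ABFKY23}, under the same hypothesis and with fewer queries.

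\begin{thm}\label{thm:main}
Let $d\geq1$ and $L,\eps>0$. There is a one-sided error, distribution-free tester that makes $O(d^3+d/\eps)$ queries and, for every $f\colon\R^n\to\R$ bounded on the Euclidean ball $B(\bm 0,L)$ and every distribution $\cD$, tests whether $f$ is a polynomial of degree at most $d$ or is $\eps$-far from degree $d$ over $\cD$.
\end{thm}

The bound in~\cite{ABFKY23} is $O(d^5+\frac{d^2}{\eps}\log\frac1\eps)$. As there, the tester is told $L$, but not the bound on $f$. For Borel functions the boundedness hypothesis can be dropped (Remark~\ref{rem:bounded}).

\subsection{Related Work}

The strategy of self-correcting a function and then comparing it with its correction on samples from $\cD$ is due to Halevy and Kushilevitz~\cite{HK07}. Fleming and Yoshida~\cite{FY20} carried it out for linearity over $\R^n$, and~\cite{ABFKY23} extended it to every degree. Arora, Kelman, and Meir~\cite{AKM25} simplified the comparison stage by observing that one evaluation of the corrector per sample is enough. This gives $O(d^5+d^2/\eps)$ queries, the best previous bound we know of. Their proof imports from~\cite{ABFKY23} the lemma that the corrected function is a polynomial, which is the hard part.

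Several of our ingredients are borrowed. We use the observation of~\cite{AKM25} just mentioned, and we scale samples towards the origin as~\cite{FY20} do for degree one. Summing over a two-dimensional array by rows and by columns is the classical way to analyze a majority corrector~\cite{GLRSW91,RS96}. Nested domains of increasing size appear in early testers over the rationals~\cite{GLRSW91,RS92}. The identity we test is known as the \emph{monomial functional equation}, and the description of its bounded solutions is classical~\cite{MO34,Kuc09}. We prove the local version that we need, using an identity often attributed to Kemperman (see~\cite[Chapter~15]{Kuc09}) and an argument going back to Darboux~\cite{Dar75}. What is new, to our knowledge, is the test of this equation on the homogenization of $f$, and the resulting analysis.

\subsection{Proof Overview}

\paragraph{The Previous Proof.}
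In~\cite{ABFKY23}, the value at $\p$ is corrected from the values at $\p+j\bm q$, where $\bm q$ is Gaussian. The random vector is dilated by $j$, and this leads to three families of tests with $O(d^2)$ choices of variances. The corrected function is shown to be a polynomial on segments in a small ball, using a regularity theorem of Ciesielski~\cite{Cie59} and a further result on functional equations. An induction on $n$ turns these restrictions into a polynomial of degree $dn$, and a separate argument lowers the degree to $d$. Finally, the function is extrapolated out of the ball along radial lines.

\paragraph{Testing the Homogenization.}
We work instead with $F(t,\p)=t^df(\p/t)$. If $f$ is a polynomial of degree at most $d$, then $F$ is a homogeneous polynomial of degree $d$. In that case $F(\h)$ is the coefficient of $s^d$ in $F(\z+s\h)$, for any $\z$, so it can be recovered from the values at
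\[
\z,\quad \z+\h,\quad\dots,\quad \z+d\h .
\]
This is our corrector. It has two advantages.
\begin{enumerate}
\item The random vector $\z$ is only translated, never dilated. Hence a uniform point of a large cube is all we need, and one test suffices.
\item Whatever $f$ is, $F$ satisfies $F(\lambda\x)=\lambda^dF(\x)$ for $\lambda>0$. Hence every value of $f$ can be read off from $F$ inside the unit cube, and there is nothing to extrapolate.
\end{enumerate}
The analysis looks at $F$ on the array $\y+i\z+j\x+ij\h$, for $0\le i,j\le d$. Its symmetry in $\z$ and $\x$ shows that the corrector has a majority value. The same array shows that the $d$-th differences of a rescaling of the corrected function do not depend on the base point. Such differences are given by a homogeneous polynomial in the step, and this yields all variables and the right degree at once.

\subsection{Further Remarks}

The paper~\cite{ABFKY23} also contains variants of its main theorem for approximate queries and for lattice domains, which we do not treat. It remains open to close the gap between Theorem~\ref{thm:main} and the lower bound $\Omega(\max\{d,1/\eps\})$ noted there.

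\subsection{Organization}

Section~\ref{sec:prelims} fixes notation and states the local characterization. Section~\ref{sec:exact} presents the tester and proves Theorem~\ref{thm:main}. Appendix~\ref{sec:char} proves the local characterization.

\section{Preliminaries}\label{sec:prelims}

Vectors are written in boldface. Throughout,
\[
k\triangleq d+1,\qquad N\triangleq n+1,\qquad \delta\triangleq\frac1{12k^2},\qquad M\triangleq\frac{k^2N}{\delta},\qquad C_r\triangleq[-r,r]^N .
\]
A \emph{form} is a homogeneous polynomial of degree $d$ on $\R^N$, possibly zero.

\paragraph{Local Characterization of Forms.}
Write $\Delta_{\h}G(\x)\triangleq G(\x+\h)-G(\x)$, and let
\[
T_{\h}G(\x)\triangleq\frac1{d!}\Delta_{\h}^dG(\x)=\sum_{i=0}^d\alpha_i\,G(\x+i\h),
\qquad\text{where }\alpha_i\triangleq\frac{(-1)^{d-i}}{i!\,(d-i)!}.
\]
If $s\mapsto G(\x+s\h)$ is a polynomial of degree at most $d$, then $T_{\h}G(\x)$ is its coefficient of $s^d$. In particular, every form $P$ satisfies
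\begin{equation}\label{eq:monomial}
T_{\h}P(\x)=P(\h)\qquad\text{for all }\x,\h.
\end{equation}
The following converse is proved in Appendix~\ref{sec:char}.

\begin{lct}
Let $G\colon C_{k^2}\to\R$ be bounded, and suppose that $T_{\h}G(\x)=T_{\h}G(\bm 0)$ for all $\x,\h\in C_k$. Then $\h\mapsto T_{\h}G(\bm 0)$ agrees with a form on $C_1$.
\end{lct}

\paragraph{Sampling from Cubes.}
Let $K\triangleq[1,2]\times[0,1]^n$, and let $\cU_s$ be the uniform distribution on $sK$. In all probabilities below, the vectors
\[
\y\sim\cU_{M^2}\qquad\text{and}\qquad \z,\z'\sim\cU_M
\]
are independent. Translating a cube of side $s$ by $\bm v$ moves at most a fraction $\sum_i|v_i|/s$ of it outside the original cube. Since $Nk^2/M=\delta$, this gives the following.

\begin{fact}\label{fact:shift}
Adding a fixed vector of $C_{k^2M}$ to $\y$, or a fixed vector of $C_{k^2}$ to $\z$, changes its distribution by at most $\delta$ in total variation distance.
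\end{fact}

\section{Exact Testing}\label{sec:exact}

We may assume that $f$ is bounded on $[0,1]^n$: replace $f(\p)$ by $f(c\p)$ with $c=L/(2\sqrt n)$, and divide every sample by $c$. Define $F\colon\R^N\to\R$ by
\[
F(t,\p)\triangleq t^df(\p/t)\quad\text{for }t>0,
\]
and set $F(t,\p)\triangleq0$ for $t\le0$. A query to $F$ costs at most one query to $f$. The function $F$ is bounded on $MK$, and $F(\lambda\x)=\lambda^dF(\x)$ for all $\lambda>0$.

\paragraph{The Self-Corrected Function.}
For $\h\in C_k$, let
\[
g(\h)\triangleq\maj_{\z}\big[T_{\h}F(\z)\big]
\]
be the value that $T_{\h}F(\z)$ takes with probability greater than $1/2$. We will see that it exists whenever $f$ is likely to pass the first loop of Algorithm~\ref{alg:main}. Both loops check~\eqref{eq:monomial}, first with a random step and then with a step that comes from $\cD$.

\begin{algorithm}[ht]
\caption{Distribution-Free Low-Degree Tester}\label{alg:main}
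\For{$2/\delta$ rounds}{
Sample $\y\sim\cU_{M^2}$ and $\z\sim\cU_M$\;
\textbf{Reject} if $T_{\z}F(\y)\neq F(\z)$\;
}
\For{$\lceil 2/\eps\rceil$ rounds}{
Sample $\p\sim\cD$ and $\z\sim\cU_M$, and set $\h\gets(1,\p)/\max\{1,\|\p\|_\infty\}$\;
\textbf{Reject} if $T_{\h}F(\z)\neq F(\h)$\;
}
\textbf{Accept}\;
\end{algorithm}

What the first loop guarantees is summarized in the next lemma.

\begin{lem}\label{lem:main}
Suppose that
\begin{equation}\label{eq:pass}
\Pr_{\y,\z}[T_{\z}F(\y)\neq F(\z)]\le\delta .
\end{equation}
Then there is a form $P$ such that $\Pr_{\z}[T_{\h}F(\z)=P(\h)]\ge3/4$ for every $\h\in C_1$.
\end{lem}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are $24k^2+\lceil2/\eps\rceil$ rounds of $d+2$ queries each, for a total of $O(d^3+d/\eps)$.

If $f$ is a polynomial of degree at most $d$, then $F$ agrees with a form on the half-space $t>0$. All queries to $F$ lie in this half-space, so the tester accepts by~\eqref{eq:monomial}.

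Now let $f$ be $\eps$-far. If~\eqref{eq:pass} fails, then the first loop is passed with probability at most $(1-\delta)^{2/\delta}<1/3$. Otherwise, take $P$ from Lemma~\ref{lem:main}. The polynomial $P(1,\cdot)$ has degree at most $d$, so $f(\p)\neq P(1,\p)$ with probability greater than $\eps$ over $\p\sim\cD$. For such a $\p$, the point $\h=\lambda(1,\p)\in C_1$ chosen by the tester satisfies
\[
F(\h)=\lambda^df(\p)\neq\lambda^dP(1,\p)=P(\h),
\]
so the round rejects with probability at least $3/4$ over $\z$. Hence the second loop is passed with probability at most $(1-3\eps/4)^{2/\eps}\le e^{-3/2}<1/3$.
\end{proof}

It remains to prove Lemma~\ref{lem:main}. We assume~\eqref{eq:pass} for the rest of this section.

\subsection{Self-Correction Within the Cube}

Define
\[
W(\y,\z,\x,\h)\triangleq\sum_{i,j=0}^d\alpha_i\alpha_j\,F(\y+i\z+j\x+ij\h).
\]
This expression is symmetric in $\z$ and $\x$. Summing first over $i$, or first over $j$, gives
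\begin{equation}\label{eq:array}
W(\y,\z,\x,\h)=\sum_{j=0}^d\alpha_j\,T_{\z+j\h}F(\y+j\x)=\sum_{i=0}^d\alpha_i\,T_{\x+i\h}F(\y+i\z).
\end{equation}

\begin{lem}\label{lem:array}
For all $\x\in C_{2M}$ and $\h\in C_k$, we have $\Pr_{\y,\z}[W(\y,\z,\x,\h)\neq T_{\h}F(\z)]\le3k\delta$.
\end{lem}

\begin{proof}
For $0\le j\le d$, we have $j\x\in C_{k^2M}$ and $j\h\in C_{k^2}$. By Fact~\ref{fact:shift}, the pair $(\y+j\x,\z+j\h)$ is within $2\delta$ of $(\y,\z)$ in total variation distance. By~\eqref{eq:pass}, therefore,
\[
T_{\z+j\h}F(\y+j\x)=F(\z+j\h)
\]
except with probability $3\delta$. When this holds for all $k$ values of $j$, the first sum in~\eqref{eq:array} equals $T_{\h}F(\z)$.
\end{proof}

\begin{lem}\label{lem:majority}
The function $g$ is well defined and bounded on $C_k$, and for every $\h\in C_k$,
\[
\Pr_{\z}[T_{\h}F(\z)\neq g(\h)]\le6k\delta\le1/4 .
\]
\end{lem}

\begin{proof}
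Since $\z,\z'\in C_{2M}$, we can apply Lemma~\ref{lem:array} with either of them in the role of $\x$. Thus, except with probability $6k\delta$,
\[
T_{\h}F(\z)=W(\y,\z,\z',\h)=W(\y,\z',\z,\h)=T_{\h}F(\z').
\]
Fix $\y$ and $\z'$ for which the failure probability over $\z$ is at most $6k\delta$. Then $T_{\h}F(\z')$ is the majority value $g(\h)$, and the stated bound holds.

By Fact~\ref{fact:shift}, $\z+d\h\in MK$ except with probability $\delta$. So some $\z\in MK$ satisfies both $\z+d\h\in MK$ and $g(\h)=T_{\h}F(\z)$. As $MK$ is convex, $|g(\h)|\le\sum_j|\alpha_j|\cdot\sup_{MK}|F|$.
\end{proof}

\subsection{Polynomial Representation Within the Cube}

Homogeneity lets us run the corrector at the scale of $\y$ as well. For $\x\in C_{k^2}$, define
\[
G(\x)\triangleq M^dg(\x/M).
\]
We have $T_{\x}F(M\z)=M^d\,T_{\x/M}F(\z)$, and $M\z$ is distributed as $\y$. So Lemma~\ref{lem:majority} shows that $G$ is bounded and that
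\begin{equation}\label{eq:G}
\Pr_{\y}[T_{\x}F(\y)\neq G(\x)]\le6k\delta\qquad\text{for every }\x\in C_{k^2}.
\end{equation}

\begin{lem}\label{lem:equation}
For all $\x,\h\in C_k$, we have $T_{\h}G(\x)=g(\h)$.
\end{lem}

\begin{proof}
For $0\le i\le d$, we have $\x+i\h\in C_{k^2}$ and $i\z\in C_{k^2M}$. Conditioning on $\z$ and using Fact~\ref{fact:shift} and~\eqref{eq:G}, we get
\[
T_{\x+i\h}F(\y+i\z)=G(\x+i\h)
\]
except with probability $(6k+1)\delta$. When this holds for all $k$ values of $i$, the second sum in~\eqref{eq:array} equals $T_{\h}G(\x)$. Combining this with Lemmas~\ref{lem:array} and~\ref{lem:majority},
\[
T_{\h}G(\x)=W(\y,\z,\x,\h)=T_{\h}F(\z)=g(\h)
\]
except with probability $k(6k+1)\delta+3k\delta+6k\delta\le11k^2\delta<1$, where we used $k\ge2$. The two ends of this chain are not random, so they are equal.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
By Lemma~\ref{lem:equation} and the Local Characterization Theorem, $g$ agrees on $C_1$ with a form $P$. Lemma~\ref{lem:majority} gives the probability bound.
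\end{proof}

\begin{rem}\label{rem:bounded}
Boundedness of $f$ was used only to bound $g$. If $f$ is Borel, bounded or not, there is a $b$ with $\Pr_{\z}[|F(\z)|>b]\le\delta$. By Fact~\ref{fact:shift} and the probability bound in Lemma~\ref{lem:majority}, except with probability $2k\delta+6k\delta<1$ we have both $|F(\z+j\h)|\le b$ for all $0\le j\le d$ and $g(\h)=T_{\h}F(\z)$. Hence $|g|\le b\sum_j|\alpha_j|$, and the tester is correct with no need for $L$.
\end{rem}

\appendix
\section{A Characterization of Forms}\label{sec:char}

The argument is classical. We show that the mixed $d$-th difference of $G$ does not depend on the base point, and deduce that it is multilinear in the steps.

\begin{proof}[Proof of the Local Characterization Theorem]
Let $\x,\h_1,\dots,\h_d\in C_1$. For $S\subseteq\{1,\dots,d\}$, put $\bm a_S\triangleq\sum_{r\in S}\h_r$ and $\bm b_S\triangleq-\sum_{r\in S}\h_r/r$. Note that $\x+\bm a_S$ and $\bm b_S$ lie in $C_k$. For $0\le j\le d$, expanding the differences gives
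\[
\Delta_{(1-j/1)\h_1}\Delta_{(1-j/2)\h_2}\cdots\Delta_{(1-j/d)\h_d}G(\x)=\sum_S(-1)^{d-|S|}\,G(\x+\bm a_S+j\bm b_S).
\]
For $j\ge1$ the left side vanishes, because its $j$-th step is zero. Multiplying by $\alpha_j$ and summing over $j$, we obtain
\[
\alpha_0\,\Delta_{\h_1}\cdots\Delta_{\h_d}G(\x)=\sum_S(-1)^{d-|S|}\,T_{\bm b_S}G(\x+\bm a_S).
\]
By hypothesis, the right side does not depend on $\x\in C_1$. So neither does
\[
A(\h_1,\dots,\h_d)\triangleq\Delta_{\h_1}\cdots\Delta_{\h_d}G(\x).
\]

The function $A$ is symmetric and bounded. Fix $\h_2,\dots,\h_d$, and let $H\triangleq\Delta_{\h_2}\cdots\Delta_{\h_d}G$ and $\ell(\bm u)\triangleq A(\bm u,\h_2,\dots,\h_d)$. Whenever $\bm u,\bm v,\bm u+\bm v\in C_1$,
\[
\ell(\bm u+\bm v)=\Delta_{\bm u+\bm v}H(\bm 0)=\Delta_{\bm u}H(\bm v)+\Delta_{\bm v}H(\bm 0)=\ell(\bm u)+\ell(\bm v).
\]
Subtract from $\ell$ the linear function that agrees with it on the standard basis. The remainder $\ell_0$ is bounded and additive on $C_1$. It vanishes on the basis, and hence at every rational point of $C_1$. Given $\bm u\in C_1$ and an integer $m\ge1$, choose a rational $\bm q\in C_1$ with $\bm u-\bm q\in C_{1/m}$. Then
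\[
\ell_0(\bm u)=\ell_0(\bm u-\bm q)=\ell_0\big(m(\bm u-\bm q)\big)/m,
\]
and letting $m\to\infty$ shows that $\ell_0(\bm u)=0$.

Thus $A$ is linear in each argument, and $T_{\h}G(\bm 0)=A(\h,\dots,\h)/d!$ agrees with a form on $C_1$.
\end{proof}

\end{document}
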